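\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pd}{\check{\p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Deck}{\operatorname{Deck}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{corm}[thmm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{question}[prop]{Question}
\theoremstyle{definition}
\newtheorem{obs}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\title{The coverings induced by foliations on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which coverings occur as Gauss maps of holomorphic foliations on complex projective spaces. For a codimension one foliation of degree two, we prove that all deck transformations have order at most two, and we list the Galois groups in every dimension. In each degree $d\ge3$, on the contrary, every dominant rational self-map of a projective space occurs, after taking its product with an identity map. The Galois groups in degree $d\ge3$ are therefore exactly the finite groups acting on a rational variety with rational quotient. In higher codimension every finite group occurs.
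\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to find out which coverings, and in particular which Galois groups, come from foliations on complex projective spaces. The answer changes abruptly between degree two and degree three.

Let $\F$ be a codimension one holomorphic foliation on $\p^n$. Its degree is the number of its tangencies with a generic line. Its Gauss map $\G_\F\colon\p^n\dashrightarrow\pd^n$ assigns to a regular point the hyperplane tangent to the leaf. When $\G_\F$ is dominant we call $\F$ non-degenerate. In that case $\G_\F$ is a finite covering over a Zariski open set, and its deck transformations form a finite subgroup of the Cremona group $\Bir(\p^n)$. Following Beltr\'an, Falla Luza, Mar\'{\i}n and Nicolau \cite{BFMN}, we say that $\F$ is \emph{Galois} if this covering is Galois.

Cerveau and D\'eserti \cite{CD} used Gauss maps to produce periodic plane Cremona transformations: involutions from quadratic foliations, and transformations of order three from special cubic ones. In \cite{BFMN} the finite subgroups of $\mathrm{PSL}_2(\C)$ are realized by Galois foliations on $\p^2$, and the groups $\Z_k^{n-1}$ on $\p^n$. Fassarella and Pereira \cite{FP} related Gauss maps to polar maps. Alc\'antara, Cerveau and Lins Neto \cite{ACL} studied their topological degree, and the foliations for which they are birational. For $n\ge3$ the integrability condition makes foliations scarce, and we know of no earlier general result, positive or negative, on the groups that occur.

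In degree at most one a dominant Gauss map is birational, see \cite{ACL}. Our first theorem determines the Galois groups in degree two.

\begin{thmm}\label{A}
Let $\F$ be a non-degenerate foliation of degree two on $\p^n$. Then any two points of a generic fibre of $\G_\F$ are exchanged by an element of the monodromy group. In particular, every non-trivial deck transformation is an involution. For $n\ge3$, the Galois groups of degree two foliations on $\p^n$ are exactly the groups $\Z_2^r$ with $0\le r\le n-1$.
\end{thmm}

On $\p^2$ this is obvious, since the fibres have two points. On $\p^n$ they can have $2^{n-1}$ points, and the foliations concerned include the levels of all cubic polynomials with dominant Gauss map, however singular they may be. The proof uses the description of the space of quadratic foliations by Cerveau and Lins Neto \cite{CLN}. Its main step is a study of the critical points of cubic polynomials bitangent to two plane curves.

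One degree higher, all restrictions disappear. Two rational maps are \emph{stably equivalent} if they become birationally equivalent after taking products with identity maps of projective spaces. This preserves the monodromy and deck transformation groups.

\begin{thmm}\label{B}
Let $d\ge3$. Every dominant rational map $\p^m\dashrightarrow\p^m$ is stably equivalent to the Gauss map of a codimension one foliation of degree $d$.
\end{thmm}

\begin{corm}\label{C}
Let $d\ge3$.
\begin{enumerate}[(1)]
\item A finite group is the Galois group of a codimension one foliation of degree $d$ on some projective space if and only if it acts faithfully on a rational variety with rational quotient.
\item Every finite subgroup of $\Bir(\p^m)$ is stably conjugate to the deck transformation group of the Gauss map of a codimension one foliation of degree $d$.
\end{enumerate}
\end{corm}

Thus the construction of Cerveau and D\'eserti, applied to cubic foliations, stably yields all finite groups of Cremona transformations. By Theorem~\ref{A}, degree three is the lowest in which this happens.

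If the degree is left free, the dimension can be controlled and the transverse dynamics can be prescribed.

\begin{thmm}\label{D}
Let $f\colon\p^m\dashrightarrow\p^m$ be a dominant rational map, and let $\F_0$ be any codimension one foliation on $\p^{m+1}$. There is a foliation on $\p^{2m+1}$, birationally equivalent to the pull-back of $\F_0$ to $\p^{m+1}\times\p^m$, whose Gauss map is birationally equivalent to $f\times\id_{\p^{m+1}}$.
\end{thmm}

For instance, every finite subgroup of $\Bir(\p^2)$ is the Galois group of a foliation on $\p^5$. This includes $\mathrm{PSL}_2(\mathbb F_7)$ and $A_6$.

A foliation of any dimension on $\p^n$ has a Gauss map with values in a Grassmannian. We regard it as a map onto the closure of its image, which need not be rational. Here the inverse Galois problem has a complete solution.

\begin{thmm}\label{E}
Let $f\colon\p^m\dashrightarrow Y$ be a dominant rational map with $\dim Y=m$. For every $r\ge1$ there is a foliation of dimension $r$ on a projective space whose Gauss map is stably equivalent to $f$. For every $q\ge2$ there is such a foliation of codimension $q$. In particular, every finite group is the Galois group of a foliation by curves, and of a foliation of codimension two.
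\end{thmm}

The proofs of the existence results are explicit and short. They adapt two devices from work on the Jacobian conjecture: the reduction of degree of Bass, Connell and Wright \cite{BCW}, and the passage from a map $f$ to the function $y\cdot f(x)$, used by Meng \cite{Meng}; compare \cite{dBvdE}. Theorem~\ref{D} extends the ``magic example'' of \cite{ACL}, in which an arbitrary foliation on a surface is pulled back to a foliation on $\p^3$ with birational Gauss map.

Two things are not settled here. First, Bogomolov and Tschinkel \cite{BT} conjecture that every finite group satisfies the condition in Corollary~\ref{C}(1). We prove that the inverse Galois problem for codimension one foliations is equivalent to their conjecture over $\C$, but we do not prove the conjecture. Second, our existence results increase the dimension, so they do not answer the questions of \cite{BFMN} about foliations on $\p^2$.

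Section~\ref{S2} collects some facts on coverings. Theorems~\ref{B} and~\ref{D} and Corollary~\ref{C} are proved in Section~\ref{S3}, Theorem~\ref{A} in Section~\ref{S4}, and Theorem~\ref{E} in Section~\ref{S5}.

\section{Coverings and stable equivalence}\label{S2}

All varieties are defined over $\C$. By a \emph{covering} we mean a dominant rational map $f\colon X\dashrightarrow Y$ between irreducible varieties of the same dimension.

\subsection{Monodromy and deck transformations}

A covering restricts to a finite unramified covering $U\to V$ between smooth dense Zariski open sets. We call such a set $U$ \emph{admissible}. It can be chosen inside any given dense open subset of $X$. The monodromy group of $f$ is that of $U\to V$. The group $\Deck(f)\subset\Bir(X)$ is the automorphism group of the extension $\C(X)|\C(Y)$. The covering is Galois when this extension is Galois, and $\Deck(f)$ is then its Galois group. See \cite[\S3]{BFMN}.

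\begin{defin}
A covering is \emph{generously transitive} if any two points of a fibre of $U\to V$ are exchanged by an element of the monodromy group.
\end{defin}

The connected components of the smooth variety $U\times_VU$ correspond to the orbits of the monodromy group on ordered pairs. So $f$ is generously transitive if and only if each component is \emph{symmetric}, that is, invariant under the exchange of the two factors.

\begin{lema}\label{gt}
If $f$ is generously transitive, then $\Deck(f)$ is an elementary abelian $2$-group.
\end{lema}

\begin{proof}
The graph of $g\in\Deck(f)$ is a component of $U\times_VU$. The exchange of factors sends it to the graph of $g^{-1}$.
\end{proof}

\subsection{Stable equivalence}

Two coverings are \emph{birationally equivalent} if they differ by birational maps of the sources and of the targets. Two coverings $f$ and $f'$ are \emph{stably equivalent} if $f\times\id_{\p^a}$ and $f'\times\id_{\p^b}$ are birationally equivalent for some $a$ and $b$.

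We have $\Deck(f\times\id)=\Deck(f)\times\{\id\}$. Hence the deck transformation groups of stably equivalent coverings are \emph{stably conjugate}: they become conjugate after adding variables on which they act trivially.

\begin{lema}\label{cubic}
Every covering $f\colon\C^m\dashrightarrow\C^m$ is stably equivalent to a polynomial map of degree at most three.
\end{lema}

\begin{proof}
Write $f=(p_1/q,\dots,p_m/q)$ with $p_i$ and $q$ polynomials. The polynomial map $(x,s)\mapsto(sp_1,\dots,sp_m,sq)$ is birationally equivalent to $f\times\id$, as one sees by taking $sq$ as a new coordinate. So we may assume that $f$ is polynomial.

We now argue as in \cite{BCW}. Suppose that $f$ has degree $k\ge4$ and that, say, $f_1$ contains a term $PQ$ of degree $k$, where $P$ and $Q$ are monomials of degree at least two. The map
$$(x,u,v)\mapsto\big(f_1-(u+P)(v+Q),\,f_2,\dots,f_m,\,u+P,\,v+Q\big)$$
differs from $f\times\id_{\C^2}$ by polynomial automorphisms. The term $PQ$ has disappeared, and the new terms have degree less than $k$. We conclude by induction.
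\end{proof}

\section{Foliations with prescribed Gauss map}\label{S3}

In this section we pull foliations back along a family of linear spaces that encodes a given covering. We first compute the Gauss map, and then deduce the consequences for groups.

\subsection{The basic construction}

Let $f\colon\C^m\dashrightarrow\C^m$ be a covering with Jacobian matrix $J$. We use coordinates $(x,y,z)\in\C^m\times\C^m\times\C$, and set
$$\pi(x,y,z)=(x,t),\qquad t=z+y\cdot f(x).$$

\begin{prop}\label{basic}
Let $dt+\alpha(x,t)\cdot dx$ be an integrable rational $1$-form on $\C^{m+1}$, and let $\F$ be the foliation on $\p^{2m+1}$ defined by its pull-back by $\pi$. Then $\G_\F$ is birationally equivalent to $f\times\id_{\C^{m+1}}$.
\end{prop}

\begin{proof}
The pull-back is $dz+f(x)\cdot dy+(J^{T}y+\alpha)\cdot dx$. Hence the tangent hyperplane at $(x,y,z)$ has equation $Z+\eta\cdot Y+\xi\cdot X=w$, where
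$$\eta=f(x),\qquad \xi=J(x)^{T}y+\alpha(x,t),\qquad w=t+\xi\cdot x.$$
The functions $(x,\xi,w)$ are birational coordinates on the source. Indeed, we recover successively
$$t=w-\xi\cdot x,\qquad y=(J(x)^{T})^{-1}(\xi-\alpha(x,t)),\qquad z=t-y\cdot f(x).$$
In these coordinates $\G_\F(x,\xi,w)=(f(x),\xi,w)$.
\end{proof}

\begin{obs}
The fibres of $\pi$ are linear spaces, and a generic hyperplane contains exactly $\deg f$ of them. Each of these contains exactly one point at which the hyperplane is tangent to $\F$. This is why the covering does not depend on $\alpha$.
\end{obs}

\begin{proof}[Proof of Theorem~\ref{D}]
Choose affine coordinates $(x,t)$ on $\p^{m+1}$ such that $\partial_t$ is not everywhere tangent to $\F_0$. Then $\F_0$ is defined by a form as in Proposition~\ref{basic}. The map $(x,y,z)\mapsto(x,t,y)$ is birational, and it turns $\pi$ into a projection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
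By Lemma~\ref{cubic} we may assume that $f$ is polynomial of degree at most three. Apply Proposition~\ref{basic} to the differential of $t+x_1^{d+1}$. The resulting foliation has the first integral
$$F=z+y\cdot f(x)+x_1^{d+1},$$
which has degree $d+1$. Let $\widetilde F$ be its homogenization. The coefficients of $x_0\,d\widetilde F-(d+1)\widetilde F\,dx_0$ have no common factor, because $\partial_zF=1$ and $x_0$ does not divide $\widetilde F$. Hence the foliation has degree $d$.
\end{proof}

\subsection{Galois groups and deck transformation groups}

\begin{proof}[Proof of Corollary~\ref{C}]
(1) The Galois group of a foliation acts on the function field of $\p^n$, and its field of invariants is that of $\pd^n$. The converse follows from Theorem~\ref{B}, applied to the quotient map.

(2) Let $G\subset\Bir(\p^m)$ be finite, and put $L=\C(\p^m)$ and $K=L^G$. Choose a transcendence basis $v=(v_1,\dots,v_m)$ of $K$, and $\phi\in K$ such that $K=\C(v,\phi)$. Consider the covering
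$$f(x,u)=\big(v(x),\,u^4+\phi(x)u^2+u\big).$$
Its deck transformation group contains $G\times\{\id\}$.

Conversely, let $\sigma\in\Deck(f)$, viewed as an automorphism of $L(u)$. It preserves $L$, which is the algebraic closure of $\C(v)$ in $L(u)$. So $\sigma(u)$ is a homography in $u$ with coefficients in $L$, and
$$\sigma(u)^4+\sigma(\phi)\sigma(u)^2+\sigma(u)=u^4+\phi u^2+u.$$
Comparing poles gives $\sigma(u)=au+b$. The coefficients of $u^3$, $u$ and $u^2$ then give, in turn, $b=0$, $a=1$ and $\sigma(\phi)=\phi$. Thus $\Deck(f)=G\times\{\id\}$, and we apply Theorem~\ref{B} to $f$.
\end{proof}

\begin{ex}
Let $G\subset\mathrm{GL}_m(\C)$ be a finite reflection group with basic invariants $f_1,\dots,f_m$. The levels of $z+\sum y_if_i(x)$ form a Galois foliation on $\p^{2m+1}$ with group $G$. In particular, $z+yx^3$ defines a foliation of degree three on $\p^3$ with Galois group $\Z_3$.
\end{ex}

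\begin{ex}
By Castelnuovo's theorem, the quotient of a rational surface by a finite group is rational. By Theorem~\ref{D}, every finite subgroup of $\Bir(\p^2)$ is therefore the Galois group of a foliation on $\p^5$. This foliation can be taken birationally equivalent to the pull-back of any given foliation on $\p^3$.
\end{ex}

\section{Quadratic foliations}\label{S4}

This section is devoted to Theorem~\ref{A}. We first reduce to pencils of quadrics and cubic polynomials. The first case is a matter of linear algebra. The second one rests on a lemma about plane curves.

\subsection{Reduction to two families}

Cerveau and Lins Neto \cite{CLN} proved that, for $n\ge3$, the space of degree two foliations on $\p^n$ has six irreducible components. Their generic members are:
\begin{enumerate}[(i)]
\item linear pull-backs of foliations on $\p^2$;
\item linear pull-backs of logarithmic foliations on $\p^3$ with poles on four planes;
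\item linear pull-backs of the exceptional foliation on $\p^3$;
\item logarithmic foliations with poles on two hyperplanes and a quadric;
\item the foliations $Q_0\,dQ_1-Q_1\,dQ_0$, with $Q_0$ and $Q_1$ quadratic;
\item the foliations $L\,dF-3F\,dL$, with $L$ linear and $F$ cubic.
\end{enumerate}

\begin{prop}\label{two}
If $\F$ has degree two and $\G_\F$ has topological degree at least three, then $\F$ is defined by a form as in \textup{(v)} or \textup{(vi)}.
\end{prop}

\begin{proof}
On $\p^2$ the topological degree is two, so $n\ge3$. By the inverse function theorem, all foliations close to $\F$ have Gauss maps of topological degree at least three. We check that this fails for the generic members of the first four components.

The foliations (i) are degenerate, and so are (ii) and (iii) when $n>3$. When $n=3$, the singular sets of (ii) and (iii) contain curves of total degree six: six lines in the first case, and a line, a conic and a twisted cubic in the second. The restriction of the foliation to a generic plane has seven singular points, counted with multiplicity. So at most one of them is a point of tangency with a leaf.

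In case (iv), the foliation is given by $dq/q+\alpha\,dx_0/x_0+\beta\,dx_1/x_1$, where $q$ is a non-degenerate quadratic form and $\alpha+\beta=-2$. If $\xi$ is the tangent hyperplane at $x$, then
$$dq_x=\tau\xi-a\,dx_0-b\,dx_1,\qquad ax_0=\alpha q,\quad bx_1=\beta q.$$
The first equation defines a projective plane with coordinates $[\tau:a:b]$. By Euler's identity, the fibre over $\xi$ is an open subset of the locus $\xi(x)=0$, $\beta ax_0=\alpha bx_1$ in this plane. These equations have degrees one and two, so a finite fibre has at most two points.

Finally, every member of the last two components has the stated form. Indeed, the pencils of quadrics and the pairs $(L,\,F\bmod L^3)$, taken up to scalars, form projective varieties on which the corresponding $1$-forms never vanish.
\end{proof}

\subsection{Pencils of quadrics}

\begin{prop}\label{quadrics}
If a pencil of quadrics defines a non-degenerate foliation, then the monodromy group of its Gauss map is the full symmetric group.
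\end{prop}

\begin{proof}
The leaves are not all cones, so we may assume that $Q_1=\langle x,x\rangle$ is non-degenerate. Write $Q_0=\langle Ax,x\rangle$ with $A$ self-adjoint. Let $\mu$ be the minimal polynomial of $A$ and $e$ its degree. The tangent hyperplane to $tQ_1-Q_0=0$ at $x$ is $\xi=(t-A)x$. Write
$$\langle(t-A)^{-1}\xi,\xi\rangle=N_\xi(t)/\mu(t),\qquad\deg N_\xi<e.$$
If $N_\xi$ has $e-1$ simple roots and is prime to $\mu$, then the fibre over $\xi$ is in bijection with these roots, by $t\mapsto(t-A)^{-1}\xi$.

There is $\xi_0$ such that $N_{\xi_0}$ is prime to $\mu$. Indeed, at each eigenvalue the leading coefficient of the pole of $(t-A)^{-1}$ is a non-zero self-adjoint operator, so its quadratic form is non-zero. For any polynomial $r$ we have
$$N_{r(A)\xi_0}\equiv r^2N_{\xi_0}\pmod\mu,$$
because $(r(t)^2-r(A)^2)(t-A)^{-1}$ is polynomial in $t$.

Let $T$ be the group of units of $\C[t]/(\mu)$, viewed as a Zariski open subset of the space of polynomials of degree less than $e$. The monodromy group of the roots over $T$ is $\mathfrak S_{e-1}$. The map $r\mapsto r^2N_{\xi_0}$ is an unramified Galois covering $T\to T$. So the monodromy group along the family $\{r(A)\xi_0\}$ is a normal subgroup of $\mathfrak S_{e-1}$. If $e\ge3$ it contains a transposition, since a small loop around the discriminant lifts to a loop. It is therefore the whole group.
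\end{proof}

\subsection{A lemma on plane curves}

Let $\gamma_1$ and $\gamma_2$ be irreducible algebraic curves in the $(w,F)$-plane, on which neither $w$ nor $F$ is constant. Subscripts indicate the curve on which a function is taken. Put $\lambda_i=dF_i/dw_i$, and define on $\gamma_1\times\gamma_2$
\begin{equation}\label{ED}
\delta=w_2-w_1,\qquad E=3\,\frac{F_2-F_1}{\delta}-\lambda_1-\lambda_2,\qquad D=E^2-\lambda_1\lambda_2.
\end{equation}
Given a point on each curve, there is one polynomial of degree at most three whose graph is tangent to the curves at these points. The function $D$ vanishes when its two critical points coincide.

\begin{lema}\label{curves}
Assume that $F_1\not\equiv F_2$ on some component of $\{\delta=0\}$. Then:
\begin{enumerate}[(a)]
\item $D$ vanishes along an irreducible curve $Z$ that dominates both factors and is not contained in $\{\delta=0\}$;
\item if $D$ vanishes to order at least two along such a curve, then $E/\lambda_1$ is constant on it, equal to $-2$ or to $-1/2$.
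\end{enumerate}
\end{lema}

\begin{proof}
Let $a(w_1)$ and $b(w_2)$ be local determinations of $\sqrt{\lambda_1}$ and $\sqrt{\lambda_2}$, so that $D=(E-ab)(E+ab)$. The equation $E=ab$ means that
\begin{equation}\label{mean}
3(F_2-F_1)=\delta\,(a^2+ab+b^2).
\end{equation}
At a point where it holds, direct differentiation gives
\begin{equation}\label{der}
\begin{split}
\partial_{w_1}(E-ab)&=(b+2a)\Big(\frac{b-a}{\delta}-a'\Big),\\
\partial_{w_2}(E-ab)&=(a+2b)\Big(\frac{b-a}{\delta}-b'\Big).
\end{split}
\end{equation}

We begin with (b). Choose the signs so that $E=ab$ on $Z$. As $ab\not\equiv0$ on $Z$, both expressions in \eqref{der} vanish there. Suppose that $E/\lambda_1=b/a$ is neither identically $-2$ nor identically $-1/2$. Then $a'=b'=(b-a)/\delta$ on $Z$.

For a point of $Z$, let $\ell$ be the affine function such that $\ell(w_1)=a$ and $\ell(w_2)=b$. Its slope is $a'=b'$. Differentiating these two equalities along $Z$, we see that the variation of $\ell$ vanishes at $w_1$ and at $w_2$. So $\ell$ does not vary. Hence $\lambda_i=\ell(w_i)^2$, and \eqref{mean} reads $F_2-F_1=\int_{w_1}^{w_2}\ell^2$. Thus $\gamma_1$ and $\gamma_2$ are the graph of one and the same polynomial, contrary to our assumption.

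To prove (a) we distinguish two cases.

\smallskip
\emph{First case: $a$ and $b$ are not both affine functions.} By symmetry we may assume that $b$ is not affine. Put $\Psi=E^2/(\lambda_1\lambda_2)$, and let $P$ be a point of the smooth projective model of $\gamma_1$. We claim that $\Psi$ is not identically $1$ on $\{P\}\times\gamma_2$, and that it is infinite there if $\lambda_1(P)=0$. There are four possibilities.
\begin{enumerate}[$\bullet$]
\item $w_1(P)$ and $\lambda_1(P)$ are finite. Then so is $F_1(P)$. If $D$ vanished on $\{P\}\times\gamma_2$, the second formula in \eqref{der} would give $b=-a/2$ or $b'=(b-a)/\delta$, with $a$ and $w_1$ constant. In both cases $b$ would be affine. So $D\not\equiv0$ there, which proves the claim.
\item $w_1(P)$ is finite and $\lambda_1(P)=\infty$. Then $F_1/\lambda_1\to0$ at $P$, so $E\sim-\lambda_1$ and $\Psi=\infty$.
\item $w_1(P)=\infty$ and $\lambda_1(P)=c$ is finite. Then $F_1/w_1\to c$, so $E\to2c-\lambda_2$ and $D\to(\lambda_2-c)(\lambda_2-4c)\not\equiv0$.
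\item $w_1(P)=\lambda_1(P)=\infty$. Then $F_1\sim cw_1^k$ with $c\ne0$ and $k>1$ rational. If $k\neq3$, then $E\sim(3-k)cw_1^{k-1}$ and $\Psi=\infty$. If $k=3$, then
$$E=(3F_1/w_1-\lambda_1)+3cw_1w_2+o(w_1).$$
So $\Psi$ tends to $\infty$ or to $(\kappa+3cw_2)^2/(3c\lambda_2)$, with $\kappa$ constant. The latter is not identically $1$, because $b$ is not affine.
\end{enumerate}

Now fix a generic point $y\in\gamma_2$, and consider $\Psi$ as a function on $\gamma_1$. By assumption it has a double pole at a point where $\delta=0$. If $\gamma_1\ne\gamma_2$, we only retain that it takes the value $1$.

If $\gamma_1=\gamma_2$, then $\lambda_1$ is not constant, and $\Psi$ has a further pole at a zero of $\lambda_1$. So it takes the value $1$ at least three times, counted with multiplicity. Near the diagonal, taking the same determination for $a$ and $b$, we have
$$E-ab=-\tfrac12\,bb''\,\delta^2+O(\delta^3).$$
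Hence the point $y$ accounts for exactly two of them.

In both situations $\{\Psi=1\}$ has a component $Z$ that dominates $\gamma_2$ and is not the diagonal. By the claim, $Z$ also dominates $\gamma_1$. It is not contained in $\{\delta=0\}$, because on every non-diagonal component of this set $F_1\not\equiv F_2$, and so $\Psi=\infty$.

\smallskip
\emph{Second case: $a$ and $b$ are affine.} Then $F_1$ and $F_2$ are polynomials, and they are distinct by assumption. We have $\delta^2D=R_+R_-$, where
$$R_\pm=3(F_2(w_2)-F_1(w_1))-\delta\,(a^2\pm ab+b^2).$$
These polynomials are not divisible by $\delta$. It suffices to show that they are not both of the form $p(w_1)q(w_2)$. Suppose that they are.

If $a$ and $b$ are constant, then
$$R_\pm=\text{const}+(b\mp a)\big((2b\pm a)w_2+(b\pm2a)w_1\big).$$
One of the two linear coefficients must vanish, so $\pm b/a\in\{1,-2,-1/2\}$. This cannot hold for both signs.

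Otherwise we may assume, by symmetry and after a translation, that $a=a_1w_1$ with $a_1\neq0$. The difference $R_--R_+=2\delta ab$ is a tensor of rank two in $\C[w_1]\otimes\C[w_2]$. So the factors $p$ of $R_+$ and $R_-$ span the same space as $a$ and $w_1a$. In particular $R_+(0,w_2)=0$, that is,
$$3(F_2(w_2)-F_1(0))=w_2F_2'(w_2).$$
Hence $b=b_1w_2$ and $F_2(0)=F_1(0)$, and we compute
$$R_\pm=(b_1\mp a_1)\,w_1w_2\,(b_1w_2\pm a_1w_1).$$
Here $b_1\ne0$, and $b_1\ne\pm a_1$ because $F_1\neq F_2$. So $R_\pm$ is not of the form $p(w_1)q(w_2)$, a contradiction.
\end{proof}

\subsection{Cubic polynomials}

In the affine chart $L=1$, a foliation of type (vi) is given by the levels of a polynomial of degree at most three.

\begin{prop}\label{cubics}
Let $F$ be a polynomial of degree at most three on $\C^n$. If the foliation $dF=0$ is non-degenerate, then its Gauss map is generously transitive.
\end{prop}

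\begin{proof}
Put $\lambda=\partial_nF$, $\xi=\nabla F/\lambda$ and $w=\xi\cdot x$. The tangent hyperplane at $x$ is $\xi\cdot X=w$, so the Gauss map is $(\xi,w)$. Fix an admissible set $U\subset\{\lambda\ne0\}$, with image $V$. The fibres of $\xi\colon U\to\C^{n-1}$ are smooth curves. On them $w$ is a local coordinate and $dF=\lambda\,dw$.

Suppose that some component $\Gamma$ of $U\times_VU$ is not symmetric. Let $W$ be the connected component containing $\Gamma$ of the smooth $(n+1)$-dimensional variety
$$\{(y_1,y_2)\in U\times U\mid \xi(y_1)=\xi(y_2),\ y_1\ne y_2\}.$$
We denote by $w_i$, $F_i$ and $\lambda_i$ the values at $y_i$, and we define $\delta$, $E$ and $D$ on $W$ by \eqref{ED}. Note that $\delta=0$ on $\Gamma$.

\smallskip
\emph{Step 1. Chords.} For $(y_1,y_2)\in W$, set $v=y_2-y_1$ and $z(t)=y_1+tv$. Since $\nabla F$ has degree at most two, there is a vector $\beta$ such that
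\begin{equation}\label{grad}
\nabla F(z(t))=\big((1-t)\lambda_1+t\lambda_2\big)\,\xi+t(1-t)\,\beta.
\end{equation}
Let $W^0\subset W$ be the open set where $\beta\notin\C\xi$. It contains $\Gamma$, for otherwise the Gauss map would be constant along a line meeting $U$.

At a point of $W^0$, the map $t\mapsto[\nabla F(z(t))]$ has degree two onto a line. Its involution $\iota$ exchanges $0$ and $1$. After removing finitely many values of $t$, the pairs $(z(t),z(\iota t))$ form an irreducible curve in $W$ that passes through $(y_1,y_2)$ and $(y_2,y_1)$. We call it the \emph{chord} of $(y_1,y_2)$.

Consider $P(t)=F(z(t))$. Its derivative has degree at most two, takes the values $\delta\lambda_1$ and $\delta\lambda_2$ at $0$ and $1$, and has integral $F_2-F_1$ over $[0,1]$. Therefore
\begin{equation}\label{P}
P'(t)=\delta\lambda_1(1-t)^2+2\delta E\,t(1-t)+\delta\lambda_2\,t^2.
\end{equation}
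The discriminant of $P'$ is $4\Delta$, where $\Delta=\delta^2D$ is a regular function on $W$. On $\Gamma$, formula \eqref{P} becomes $P'(t)=6(F_2-F_1)\,t(1-t)$.

If $F_1=F_2$ at a point of $\Gamma$, then $P'=0$, and all the tangent hyperplanes along the line contain it. The chord then lies in $U\times_VU$, and $\Gamma$ is symmetric. Hence $F_1\neq F_2$ everywhere on $\Gamma$.

\smallskip
\emph{Step 2. The function $\Delta$ is a square.} Let $W^1\subset W$ be the open set where $P'$ has two distinct roots $t_+$ and $t_-$ with $z(t_\pm)\in U$. It contains $\Gamma$.

By \eqref{grad}, the gradients at $z(t_+)$ and $z(t_-)$ lie in the span of $\xi$ and $\beta$, and they are orthogonal to $v$. Since $P'\neq0$, this span is not contained in $v^\perp$. So the two gradients are proportional. The two tangent hyperplanes are thus parallel and contain the same line, which means that $(z(t_+),z(t_-))\in U\times_VU$.

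We obtain a map to $U\times_VU$ from the double covering of $W^1$ that orders the roots. Its image contains $(x_1,x_2)$ and $(x_2,x_1)$ for each $(x_1,x_2)\in\Gamma$. As $\Gamma$ is not symmetric, the double covering is disconnected. Hence $\Delta$ is a square in $\C(W)$, and so it is the square of a regular function on $W$.

\smallskip
\emph{Step 3. The zeros of $\Delta$.} Take $(x_1,x_2)\in\Gamma$, and let $C_i$ be the component through $x_i$ of the fibre of $\xi$. The complement of the diagonal in $C_1\times C_2$ is connected, so it lies in $W$. It even lies in $W^0$. Otherwise $C_1$ and $C_2$ would be contained in one line along which $\xi$ is constant, and $(x_1,x_2)$ would not belong to $W^0$.

Let $\gamma_i$ be the closure of the image of $C_i$ under $(w,F)$. By Step~1, these curves satisfy the assumption of Lemma~\ref{curves}. Part (a) of the lemma provides a curve in $C_1\times C_2$ that dominates both factors, on which $D=0$ and $\delta\not\equiv0$. By Step~2, $D$ vanishes to order at least two along it. The functions $(w_1,w_2)$ are local coordinates on both $C_1\times C_2$ and $\gamma_1\times\gamma_2$ at its generic point. So part (b) applies, and $E=c\lambda_1$ on this curve, with $c\in\{-2,-1/2\}$.

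There is such a curve over every point of the $(n-1)$-dimensional set $\xi(U)$. Consequently, the hypersurface $\{\Delta=0\}\subset W$ has an irreducible component $\mathcal Z$ that meets $W^0$, is not contained in $\{\delta=0\}$, and satisfies $E=c\lambda_1$ for one of these two constants $c$.

Let $(y_1,y_2)$ be a generic point of $\mathcal Z$. The vanishing of $\Delta$ depends only on the restriction of $F$ to the line through the two points. So $\Delta$ vanishes on the chord of $(y_1,y_2)$. This chord is irreducible and passes through a point lying on no other component of $\{\Delta=0\}$. Hence it is contained in $\mathcal Z$, and $(y_2,y_1)\in\mathcal Z$.

Since $E$ is symmetric in the two points, we get $E=c\lambda_1=c\lambda_2$ at $(y_1,y_2)$. But $E^2=\lambda_1\lambda_2\ne0$ there, so $c^2=1$. This is a contradiction.
\end{proof}

\begin{obs}\label{gradient}
If $F=x_n+h(x_1,\dots,x_{n-1})$, the tangent hyperplane is $X_n+\nabla h\cdot X'=w$, where $X'=(X_1,\dots,X_{n-1})$. So the Gauss map is birationally equivalent to $\nabla h\times\id$. In this special case Proposition~\ref{cubics} follows from the classical midpoint argument for quadratic maps, which proves Wang's theorem \cite{Wang}. It corresponds to the end of Step~1.
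\end{obs}

\subsection{The Galois groups}

\begin{proof}[Proof of Theorem~\ref{A}]
A covering of degree at most two is generously transitive. In the remaining cases we apply Propositions~\ref{two}, \ref{quadrics} and~\ref{cubics}. By Lemma~\ref{gt}, we have $\Deck(\G_\F)\simeq\Z_2^r$ for some $r$.

If $\F$ is not of type (vi), then $r\le1$ by Propositions~\ref{two} and~\ref{quadrics}. If it is of type (vi), a generic fibre consists of isolated critical points of a polynomial of degree at most three on a hyperplane. By B\'ezout's theorem there are at most $2^{n-1}$ of them, so $r\le n-1$.

For the converse we use Remark~\ref{gradient}. When $1\le r\le n-1$, take $h=\sum_{i\le r}x_i^3+\sum_{r<i<n}x_i^2$. When $r=0$, take $h=x_1^3+x_1x_2+\sum_{2<i<n}x_i^2$. The foliation has degree two, and $\nabla h$ is Galois with group $\Z_2^r$.
\end{proof}

\begin{question}
Which Cremona involutions are stably conjugate to deck transformations of quadratic foliations?
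\end{question}

\section{Foliations of higher codimension}\label{S5}

We now prove Theorem~\ref{E}. We treat foliations of codimension two and foliations by curves, and obtain the other cases by taking products. Throughout, $f\colon\C^m\dashrightarrow Y$ is a covering, $K=\C(Y)$ and $L=\C(x_1,\dots,x_m)$.

\subsection{Codimension two}

\begin{prop}\label{cod2}
There is a foliation of codimension two on $\p^{3m+2}$ whose Gauss map is birationally equivalent to $f\times\id_{\C^{2m+2}}$.
\end{prop}

\begin{proof}
Choose a transcendence basis $u=(u_1,\dots,u_m)$ of $K$, and $\phi\in K$ such that $K=\C(u,\phi)$. For generic $c\in\C$, the tuple $u'=(u_1+c\phi,u_2,\dots,u_m)$ is also a transcendence basis, and $K=\C(u,u')$.

Consider the foliation with the two first integrals $z+y\cdot u(x)$ and $z'+y'\cdot u'(x)$, where $y,y'\in\C^m$. Its tangent space has equations
$$Z+u\cdot Y+\xi\cdot X=w,\qquad Z'+u'\cdot Y'+\xi'\cdot X=w',$$
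and the coefficients are affine coordinates on the Grassmannian. As in Proposition~\ref{basic}, the functions $(x,\xi,w,\xi',w')$ are birational coordinates on the source. The function field of the image is $K(\xi,w,\xi',w')$.
\end{proof}

\subsection{Foliations by curves}

\begin{prop}\label{dim1}
The covering $f$ is stably equivalent to the Gauss map of a foliation by curves.
\end{prop}

\begin{proof}
After taking a product with an identity map and making a linear change of coordinates, we may assume that $m\ge2$ and that $\theta=x_1$ generates $L$ over $K$. Let $\mu\in K[T]$ be the minimal polynomial of $\theta$, let $s$ be its degree, and put $e=2s$. For $2\le i\le m$, write $x_i=c_i(\theta)$ with $c_i\in K[T]$ of degree less than $s$. Define $p_{ik}\in K$ by
$$c_i(T)+T^s\mu(T)=\sum_{k=0}^{e}p_{ik}T^k,$$
so that $p_{ie}=1$. Introduce new variables $u_{ik}$ for $1\le k<e$, and set $u_{i0}=0$ and $u_{ie}=-1$. Put
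$$X_{ik}=(p_{ik}+u_{ik})-u_{i,k+1}\,\theta,\qquad 2\le i\le m,\quad 0\le k<e.$$
The sum $\sum_k\theta^kX_{ik}$ telescopes to $x_i$. So $\C(\theta,X)$ contains $L$. By induction on $k$, it also contains all the $u_{ik}$. Thus the $1+(m-1)e$ functions $\theta$ and $X_{ik}$ generate $L(u)$. Their number is the transcendence degree of $L(u)$, so they are birational coordinates.

In these coordinates, consider the foliation defined by the rational vector field $\partial_\theta-\sum u_{i,k+1}\partial_{X_{ik}}$. Its tangent line at a generic point is
$$T\mapsto\big(T,\ (p_{ik}+u_{ik})-u_{i,k+1}T\big).$$
So the function field of the image of the Gauss map is $K'=\C(p_{ik},u_{ik})\subset K(u)$. This field contains the coefficients of $\mu$, and $K'(\theta)=L(u)$. Hence $[L(u):K']\le s=[L(u):K(u)]$, and $K'=K(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
The foliation on $\C^2$ defined by $\partial_s+s\partial_t$ has a birational Gauss map. Taking the product of a foliation with this one raises both its dimension and its codimension by one. The tangent affine subspaces of a product are the products of those of the factors, so the stable class of the Gauss map does not change. The first assertions now follow from Propositions~\ref{cod2} and~\ref{dim1}. For the last one, take for $f$ the quotient map of a faithful linear representation of the group.
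\end{proof}

\begin{obs}
Proposition~\ref{dim1} shows that every finite group of Cremona transformations is stably conjugate to a group whose generic orbits are contained in lines.
\end{obs}

\end{document}
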